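# Graph algebras and orbit equivalence without the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownlowe, Carlsen and Whittaker proved that two graphs in which every cycle has an exit are orbit equivalent if and only if there is a diagonal-preserving isomorphism between their C\*-algebras. We remove the words "diagonal-preserving" for all purely infinite graph algebras whose graphs have no cycle in a finite strongly connected component. The algebras may be non-unital and may have infinitely many ideals. This completes the classification, up to orbit equivalence, of countable graphs with simple C\*-algebra. It also shows that all graph models of $\mathcal O_\infty$ are orbit equivalent, and it disproves the conjecture of Eilers and Ruiz that three graph moves generate diagonal-preserving isomorphism.

## 1. Introduction

Graphs are countable, and we follow the conventions of [BCW]. We write $\partial E$ for the boundary path space, $\mathcal G_E$ for the graph groupoid, and $\mathcal D(E)=C_0(\partial E)$ for the diagonal of $C^*(E)=C^*(\mathcal G_E)$. Consider these conditions on graphs $E$ and $F$.

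- **(0)** $C^*(E)\cong C^*(F)$.
- **(1)** Some isomorphism $C^*(E)\to C^*(F)$ maps $\mathcal D(E)$ onto $\mathcal D(F)$.
- **(2)** $\mathcal G_E\cong\mathcal G_F$ as topological groupoids.
- **(3)** The pseudogroups of $E$ and $F$ are isomorphic.
- **(4)** $E$ and $F$ are orbit equivalent.

### Previous results

By [BCW, Theorem 5.1], (1)⇔(2)⇒(3)⇔(4), and these four conditions are equivalent if every cycle has an exit. Arklint–Eilers–Ruiz [AER1] and Carlsen–Winger [CW] removed the exit hypothesis by strengthening (4). Carlsen–Ruiz–Sims–Tomforde [CRST] extended (1)⇔(2) to a large class of groupoids. All these theorems assume that the diagonal is preserved.

The main known results on passing from (0) to (1) are the following.

- The implication holds for acyclic graphs, by the classification of AF groupoids [Re].
- For finite strongly connected graphs other than cycles, Matsumoto and Matui [MM] proved that (1) is equivalent to (0) together with $\det(I-A_E)=\det(I-A_F)$, where $A_E$ is the adjacency matrix.
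- The implication holds for amplified graphs with finitely many vertices [BCW]. Further classes with finitely many vertices are treated in [ER1].
- For simple algebras of graphs with finitely many vertices and an infinite emitter, Sørensen [Sø] proved that stable isomorphism implies equivalence by graph moves. This gives a *stable* diagonal-preserving isomorphism, which need not respect the class of the unit.

To my knowledge, (0)⇒(1) was open even for graphs whose algebra is $\mathcal O_\infty$. That question is the subject of [ER2].

### New results

Call a graph **of infinite type** if every strongly connected component that contains a cycle has infinitely many edges. In such a graph every cycle has an exit. "Purely infinite" is meant in the sense of Kirchberg and Rørdam [KR] and does not include simplicity. We write $\sim$ for Murray–von Neumann equivalence.

**Theorem A.** *Let $E$ and $F$ be graphs of infinite type with purely infinite C\*-algebras. Then (0)–(4) are equivalent. More precisely, for every isomorphism $\varphi:C^*(E)\to C^*(F)$ there is an isomorphism $h:\mathcal G_E\to\mathcal G_F$ with $1_{h(K)}\sim\varphi(1_K)$ for all compact open $K\subseteq\partial E$.*

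The theorem covers all strongly connected graphs with infinitely many edges, and all row-finite graphs whose strongly connected components are all infinite. The infinite type hypothesis cannot be dropped, by [BCW, Example 5.4]. Since Leavitt path algebras are the Steinberg algebras of graph groupoids, in this class (0) also implies $L_R(E)\cong L_R(F)$ for every commutative unital ring $R$.

Let $\mathcal R=\mathbb N\times\mathbb N$ be the full equivalence relation, so that $C^*(\mathcal G_E\times\mathcal R)=C^*(E)\otimes\mathcal K$. We deduce Theorem A from its stable version.

**Theorem B.** *Let $E,F$ be as in Theorem A. For every isomorphism $\Phi:C^*(E)\otimes\mathcal K\to C^*(F)\otimes\mathcal K$ there is an isomorphism $\mathcal G_E\times\mathcal R\to\mathcal G_F\times\mathcal R$ that induces the same map as $\Phi$ on Murray–von Neumann classes.*

If $C^*(E)$ is simple, at most one component $\Gamma$ of $E$ contains a cycle. Put $d(E)=\det(I-A_\Gamma)$ if $\Gamma$ exists and has finitely many edges, and $d(E)=\infty$ otherwise.

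**Corollary C.** *Two graphs $E,F$ with simple C\*-algebras are orbit equivalent if and only if $C^*(E)\cong C^*(F)$ and $d(E)=d(F)$.*

Let $E_\infty$ be the graph with one vertex and infinitely many loops. Eilers and Ruiz conjectured in [ER1] that, among graphs with finitely many vertices, relation (1) is generated by the moves (O), (I+) and (R+). They call this relation $\mathsf{101}$-equivalence.

**Corollary D.**

1. *Every graph whose C\*-algebra is isomorphic to $\mathcal O_\infty$ is orbit equivalent to $E_\infty$.*
2. *Some diagonal-preserving automorphism of $C^*(E_\infty)\otimes\mathcal K$ induces $-1$ on $K_0=\mathbb Z$.*
3. *The moves (O), (I+) and (R+) do not generate diagonal-preserving isomorphism.*

### Method

A C\*-isomorphism yields an invertible infinite integer matrix relating suitable presentations of the two graphs (§3). An Eilenberg swindle factors such matrices into finitely many block elementary matrices. Each factor can be realised on the groupoid by infinitely many simultaneous row operations, provided the graph contains a configuration that we call a comb (§4). Infinite components supply combs (§5).

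Realising row operations on graphs goes back to Franks [Fr]. That an infinite emitter can remove his determinant obstruction was found by Sørensen [Sø]. The invariant in §3 is akin to that of Bentmann and Meyer [BM]. The proofs of Theorems A and B use no classification theorem for C\*-algebras.

## 2. Systems and rewriting

For a countable set $V$, let $\mathbb NV\subseteq\mathbb ZV$ be the free commutative monoid and the free abelian group on $V$. Elements of $\mathbb NV$ are *words*, and the vertices occurring in a word are its *letters*.

A **system** on $V$ is a map $A:V\to\mathbb NV\setminus\{0\}$. Systems are the same as row-finite graphs without sinks, via $A(v)=\sum_{s(e)=v}r(e)$. Extend $A$ additively and put
$$\partial_A=A-\mathrm{id}:\mathbb ZV\to\mathbb ZV.$$
To *expand* a letter $v$ is to replace it by $A(v)$. For $L\subseteq V$, let $\equiv_L$ be the congruence on $\mathbb NV$ generated by the relations $v\equiv A(v)$ with $v\in L$. Write $\equiv$ for $\equiv_V$, and put $M_A=\mathbb NV/{\equiv}$. Write $b\preceq a$ if $a\equiv b+c$ for some word $c$, and $a\asymp b$ if $a\preceq b\preceq a$.

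Call graphs $E,F$ *stably equivalent* if $\mathcal G_E\times\mathcal R\cong\mathcal G_F\times\mathcal R$. We use the following known facts.

**(F1)** The map $v\mapsto[p_v]$ identifies $M_A$ with the Murray–von Neumann monoid of $C^*(A)$ [AMP, Theorems 3.5 and 7.1].

**(F2)** If $H$ is a hereditary set of vertices met by every boundary path, then the graph is stably equivalent to its restriction to $H$ [CRS, Theorem 3.2]. The inclusion of C\*-algebras is that of a full corner, so it induces an isomorphism of monoids. In particular, we may adjoin sources $y$ to a system, with $A(y)$ any nonzero word in the old vertices.

**(F3)** Every graph is stably equivalent to its Drinen–Tomforde desingularisation, which is a system [DT], [CRS, Lemma 4.3].

**(F4)** Pure infiniteness is invariant under stable isomorphism, and it implies that nonzero projections are properly infinite [KR, Theorems 4.16 and 4.23]. For a system this gives $2v\preceq v$ for all $v$. Hence $b\preceq a$ and $b'\preceq a$ imply $b+b'\preceq a$.

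A vertex is *cyclic* if it lies on a cycle. Paths may have length zero.

**Lemma 1.** *If $o$ is cyclic, then $o\preceq a$ if and only if some letter of $a$ has a path to $o$.*

*Proof.* Given such a path, expand along it. Conversely, since $o$ is cyclic, a vertex $v$ has a path to $o$ if and only if some letter of $A(v)$ does. So the property of having a letter with a path to $o$ is invariant under $\equiv$, and every word $o+c$ has it. ∎

For systems $A,B$ on the same set $V$, write $A\approx B$ if some diagonal-preserving isomorphism $C^*(A)\to C^*(B)$ sends $p_v$ to $p_v$ for every $v$. In that case $A$ and $B$ have the same congruence $\equiv$, by (F1). By [BCW, §4], there is also an isomorphism $\mathcal G_A\to\mathcal G_B$ sending each cylinder $Z(v)$ onto $Z(v)$.

**Lemma 2 (rewriting).** *Let $A,B$ be systems on $V$, and let $\ell:V\to\mathbb N$ be a function, called the level. Suppose that for every $v$ we have, in the system $A$,*
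$$B(v)\equiv_{\{u\,:\,\ell(u)<\ell(v)\}}A(v).$$
*Then $A\approx B$.*

*Proof.* For a word $a=u_1+\dots+u_k$ with its letters ordered, put $P_a=\operatorname{diag}(p_{u_1},\dots,p_{u_k})$. Call a matrix $X$ an *$(a,b)$-unitary* if
$$X=P_aXP_b,\qquad XX^*=P_a,\qquad X^*X=P_b.$$
The Cuntz–Krieger relations say that the $p_v$ are orthogonal projections and that each row $\mathbf s^A_v=(s_e)_{s(e)=v}$ is a $(v,A(v))$-unitary. Let $L(A)$ be the universal \*-ring with these generators and relations. Let $L_n(A)$ be the universal \*-ring defined using all the $p_v$ but only the rows of level less than $n$. Then $L(A)=\varinjlim L_n(A)$.

We construct compatible \*-isomorphisms $\theta_n:L_n(B)\to L_n(A)$ fixing every $p_v$, starting with $\theta_0=\mathrm{id}$. Let $\ell(v)=n$. Taking block sums, adjoints, products and reorderings, the hypothesis provides an $(A(v),B(v))$-unitary $X_v$ over $L_n(A)$. The assignments
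$$\mathbf s^B_v\mapsto\mathbf s^A_vX_v,\qquad \mathbf s^A_v\mapsto\mathbf s^B_v\,\theta_n^{-1}(X_v)^*\qquad(\ell(v)=n)$$
respect the relations. They extend $\theta_n$ and $\theta_n^{-1}$ to mutually inverse maps at stage $n+1$.

In the limit we obtain $L(B)\cong L(A)$, and universality gives $C^*(B)\cong C^*(A)$. This isomorphism sends each $s_\mu s_\mu^*$ to a projection $f\in C_c(\mathcal G_A,\mathbb Z)$. For every unit $x$,
$$f(x)=\sum_{s(\gamma)=x}f(\gamma)^2.$$
Since $f(x)\le f(x)^2$, the function $f$ vanishes off the unit space. (This integrality argument is from [JS, Ca].) So the isomorphism maps the diagonal into the diagonal, and the same holds for its inverse. ∎

## 3. From an isomorphism to a matrix

**Lemma 3.** *Let $B,B'$ be systems on $V$. Suppose that some isomorphism $\varphi:C^*(B')\to C^*(B)$ sends $p_v$ to $p_v$ for every $v$. Then there is an automorphism $U$ of $\mathbb ZV$ such that $\partial_{B'}=\partial_BU$, and $U(\mathbb ZH)=\mathbb ZH$ for every $H\subseteq V$ that is hereditary for both systems.*

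*Proof.* For a \*-homomorphism $\pi:D\to C$, put
$$\operatorname{Cone}(\pi)=\{(d,f)\in D\oplus C_0((0,1],C):f(1)=\pi(d)\}.$$
The inclusion $\iota:c_0(V)\to C^*(B)$ factors through the Toeplitz algebra of $B$ as
$$c_0(V)\xrightarrow{\ j\ }\mathcal T\xrightarrow{\ q\ }C^*(B).$$
The map $j$ is an isomorphism on K-theory, by a theorem of Pimsner; see [Ka, §8]. The kernel of $q$ is a direct sum, indexed by $V$, of algebras of compact operators. Minimal projections in the summands are $\Delta_v=p_v-\sum_{s(e)=v}s_es_e^*$. Thus $K_0(\ker q)=\mathbb ZV$.

Consider the natural maps
$$\operatorname{Cone}(\iota)\longrightarrow\operatorname{Cone}(q)\longleftarrow\ker q.$$
Both are isomorphisms on K-theory: the first by the five lemma, and the second because the quotient is contractible. This identifies $K_0(\operatorname{Cone}(\iota))$ with $\mathbb ZV$. The projection $\operatorname{Cone}(\iota)\to c_0(V)$ then induces
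$$v\mapsto j_*^{-1}[\Delta_v]=-\partial_Bv.$$

The construction is natural for the inclusion of the subgraph on a hereditary set $H$, because that inclusion sends $\Delta_v$ to $\Delta_v$. Hence $\mathbb ZH$ is the image of $K_0$ of the cone of $c_0(H)\to C^*(B|_H)$. Moreover, $C^*(B|_H)$ is the closed span of the spaces $p_uC^*(B)p_v$ with $u,v\in H$.

The same statements hold for $B'$. The isomorphism $\varphi$ induces an isomorphism of cones that commutes with the projections to $c_0(V)$ and matches the subcones belonging to $H$. Let $U$ be the induced map on $K_0$. ∎

## 4. Combs and the swindle

In this section $V$ is any countable preordered set. The equivalence classes of the preorder are called *types*. For $L\subseteq V$, write $L_{\le v}$ or $L_{\le\tau}$ for the set of elements of $L$ below the vertex $v$ or the type $\tau$.

A homomorphism between free abelian groups on subsets of $V$ is **filtered** if it sends each basis element $v$ into $\mathbb ZV_{\le v}$. A *filtered automorphism* is required to have a filtered inverse. If $N$ is filtered and locally nilpotent, then $1+N$ is a filtered automorphism. A system $B$ is filtered if $B(v)\in\mathbb NV_{\le v}$ for all $v$.

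**Definition.** A **comb** $(W,J)$ for a filtered system $B$ consists of two disjoint sets. The set $W$ consists of distinct vertices $w_{\tau,k}$ of type $\tau$, one for each type $\tau$ and each $k\ge0$. The set $J$ contains infinitely many vertices of each type. Put $t_\tau=w_{\tau,0}$, and write $t(v)=t_\tau$ when $v$ has type $\tau$. We require:

- **(C1)** $B(w_{\tau,k})=w_{\tau,k+1}+b_{\tau,k}$, where each vertex of $V_{\le\tau}$ is a letter of the word $b_{\tau,k}$ for infinitely many $k$.
- **(C2)** $B(j)=t(j)$ for all $j\in J$.
- **(C3)** Every vertex $v$ has a path to $t(v)$.

Condition (C1) removes the positivity constraints from row operations.

**Lemma 4.** *Let $B$ be a filtered system satisfying (C1), let $t=t_\tau$, and let $z\in\mathbb ZV_{\le\tau}$.*

*(a) There is a word $a\in\mathbb NV_{\le\tau}$ with letter $t$ such that $a-z\in\partial_B(\mathbb ZW_{\le\tau})$.*

*(b) Suppose $z$ is supported in a set $L\supseteq W$. If $a,b$ are words with letter $t$ and $a-b=\partial_Bz$, then $a\equiv_Lb$.*

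*Proof.* Expanding $w_{\tau,0},\dots,w_{\tau,k-1}$ in turn gives $t\equiv_Ww_{\tau,k}+\sum_{i<k}b_{\tau,i}$. So for every $d\in\mathbb NV_{\le\tau}$ there is $e\in\mathbb NV_{\le\tau}$ with
$$t\equiv_Wd+e,\qquad d+e-t\in\partial_B(\mathbb ZW_{\le\tau}).$$
Write $z=z_+-z_-$ with $z_\pm$ its positive and negative parts.

For (a), take $d=2t+z_-$ and $a=z_++t+e$.

For (b), write $a=t+a_0$ and $b=t+b_0$, and take $d=z_++z_-$. The hypothesis says
$$a_0+z_++B(z_-)=b_0+z_-+B(z_+),$$
so $a_0+d\equiv_Lb_0+d$. Adding $e$ gives $a\equiv_Lb$. ∎

Fix $W$ and $J$ as above. A **shear** is a filtered automorphism $\Sigma$ of $\mathbb ZV$ for which there is a set $I\subseteq V\setminus W$ with
$$\Sigma v=v\quad(v\notin I),\qquad\Sigma v-v\in\mathbb Z(V\setminus I)\quad(v\in I).$$

**Lemma 5.** *Every filtered automorphism $U$ fixing $W\cup J$ pointwise is a finite product of shears.*

*Proof.* Put $N_0=V\setminus(W\cup J)$. Let $U_0$ be the filtered automorphism that $U$ induces on $\mathbb ZN_0=\mathbb ZV/\mathbb Z(W\cup J)$. Then $(U_0\oplus1)^{-1}U$ is a shear with $I=N_0$. It remains to factor $U_0\oplus1$.

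Choose disjoint subsets $N_1,N_2,\dots$ of $J$, each with a type-preserving bijection to $N_0$. On $\bigoplus_{i\ge0}\mathbb ZN_i$ we have
$$\operatorname{diag}(U_0,1,1,\dots)=\operatorname{diag}(U_0,U_0^{-1},U_0,U_0^{-1},\dots)\,\operatorname{diag}(1,U_0,U_0^{-1},U_0,\dots).$$
After grouping coordinates, each factor is the direct sum of an identity and a map $\operatorname{diag}(X,X^{-1})$, with $X$ a filtered automorphism. Whitehead's identity gives $\operatorname{diag}(X,X^{-1})=\omega(X)\omega(-1)$, where
$$\omega(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-X^{-1}&1\end{pmatrix}\begin{pmatrix}1&X\\0&1\end{pmatrix}.$$
Each triangular factor, extended by the identity, is a shear. ∎

**Proposition 6.** *Let $B,B'$ be filtered systems that have a common comb $(W,J)$ and agree on $W$. Suppose $\partial_{B'}=\partial_BU$ for a filtered automorphism $U$ fixing $W\cup J$ pointwise. Then $B\approx B'$.*

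*Proof.* **Step 1.** We arrange that $t(v)$ is a letter of both $B(v)$ and $B'(v)$ for all $v\notin W$.

For $v\notin W$, choose a shortest path in $B$ from $v$ to $t(v)$, with vertices $v=v_0,v_1,\dots,v_m=t(v)$. All the $v_i$ have the type of $v$. Give $v$ level $m$, and give $W$ level $0$. Then $v_1,\dots,v_{m-1}$ have smaller level than $v$. Expanding them successively turns $B(v)$ into a word $B_1(v)$ with letter $t(v)$. Put $B_1=B$ on $W$.

Lemma 2 gives $B_1\approx B$. Also $\partial_{B_1}=\partial_BU_1$, where $U_1$ fixes $W$ and $U_1v=v+v_1+\dots+v_{m-1}$ otherwise. The map $U_1-1$ is filtered and lowers levels, so $U_1$ is a filtered automorphism. It fixes $J$, by (C2).

Construct $B_1'$ and $U_1'$ in the same way. Now replace $B,B',U$ by $B_1,B_1',U_1^{-1}UU_1'$.

**Step 2.** Let $T$ be a filtered automorphism fixing $W$ pointwise. A *$T$-model* is a filtered system $C$ that agrees with $B$ on $W$, has $t(v)$ as a letter of $C(v)$ for $v\notin W$, and satisfies
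$$\partial_Cv-\partial_BTv\in\partial_B(\mathbb ZW_{\le v})\qquad(v\in V).$$
A $T$-model exists, by Lemma 4(a) applied to $z=v+\partial_BTv$. The system $B$ is a $1$-model, and $B'$ is a $U$-model.

Let $\Sigma$ be a shear with associated set $I$. Let $C$ be a $T$-model and $C'$ a $T\Sigma$-model. We claim that $C\approx C'$. For $v\notin W$,
$$C'(v)-C(v)\ \in\ \partial_BT(\Sigma v-v)+\partial_B(\mathbb ZW_{\le v})\ =\ \partial_C(\Sigma v-v)+\partial_C(\mathbb ZW_{\le v}).$$
Give the sets $W$, $V\setminus(W\cup I)$ and $I$ the levels $0$, $1$ and $2$. Then $C'(v)-C(v)=\partial_Cz$ for some $z\in\mathbb ZV_{\le v}$ supported on vertices of smaller level than $v$. Lemma 4(b), applied to $C$, verifies the hypothesis of Lemma 2. This proves the claim.

By Lemma 5, write $U=\Sigma_1\cdots\Sigma_m$ as a product of shears. Choose models for the partial products, beginning with $B$ and ending with $B'$. The claim gives $B\approx B'$. ∎

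## 5. Preparing the graphs

A nonzero word $c$ is **prime** if $c\preceq a+b$ implies $c\preceq a$ or $c\preceq b$. Primeness is a property of the class of $c$ in $M_A$. It is preserved by monoid isomorphisms and by $\asymp$. A prime word is $\asymp$ to one of its letters. Cyclic vertices are prime, by Lemma 1.

Call a system **reduced** if its C\*-algebra is purely infinite and every vertex is $\asymp$ to a vertex of an infinite strongly connected subgraph. All vertices of a reduced system are prime.

**Lemma 7.** *Every graph of infinite type with purely infinite C\*-algebra is stably equivalent to a reduced system.*

*Proof.* Pass to the desingularisation, a system $A$ on a set $V$. Each of its cycles comes from a cycle of the original graph, and each edge of the original component gives a distinct edge in the new component. So every cyclic vertex of $A$ lies in a component with infinitely many edges. By row-finiteness that component has infinitely many vertices.

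**Step 1.** For each $v$ there is $n\ge1$ such that $A^n(v)=\sum_ig_{v,i}$, where each word $g_{v,i}$ is $\asymp$ to a cyclic vertex.

Let $O$ be the set of cyclic vertices reachable from $v$, and let $H_0$ be the set of vertices reachable from $O$. The set
$$H=\{u:A^n(u)\in\mathbb NH_0\text{ for some }n\}$$
is hereditary and saturated. Suppose $v\notin H$. Then $p_v$ has nonzero image in the quotient graph algebra on $V\setminus H$ [BPRS]. In that graph $v$ reaches no cycle, so the corner at $p_v$ is AF [KPR]. This contradicts proper infiniteness of $p_v$.

So $v\in H$. There are therefore $o_1,\dots,o_m\in O$, in distinct components, such that for all large $n$ every letter of $A^n(v)$ is reachable from some $o_i$. For large $n$, the word $A^n(v)$ also contains a letter $o_i'$ from the component of each $o_i$. Group each remaining letter with some $o_i'$ from which it is reachable. By (F4), the resulting words satisfy $g_{v,i}\asymp o_i$.

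**Step 2.** For non-cyclic $v$, let $L_v$ be the finite set of vertices expanded in passing from $A(v)$ to $A^n(v)$. They are reachable from $v$ and different from $v$.

Recursively choose finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $V$, as follows. Let $D_k$ be the finite set of non-cyclic vertices outside $F_k$ that receive an edge from $F_k$, and require
$$F_{k+1}\supseteq F_k\cup D_k\cup\bigcup_{v\in D_k}L_v.$$
Put $D=\bigsqcup_kD_k$. An infinite path that avoids cyclic vertices repeats no vertex. It starts in some $F_k$ and must leave it, so it meets $D$.

For $v\in D$, adjoin sources $z_{v,i}$ with $A(z_{v,i})=g_{v,i}$, using (F2). Then replace $A(v)$ by $\sum_iz_{v,i}$ for all $v\in D$.

To justify this by Lemma 2, give level $0$ to all vertices outside $D$. List the elements of $D_0$, then those of $D_1$, and so on. Within $D_k$, list $v$ after every other element reachable from it; this is possible because these vertices are not cyclic. Assign levels $1,2,\dots$ in this order. For $v\in D_k$, the set $L_v$ misses $D_j$ for $j>k$. So all its elements have smaller level than $v$, as required.

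**Step 3.** Let $\Pi$ consist of the original cyclic vertices and the $z_{v,i}$. Every infinite path now meets $\Pi$. By König's lemma, each vertex outside $\Pi$ becomes a word in $\Pi$ after finitely many expansions of vertices outside $\Pi$.

For every $u\in\Pi$, substitute these words for the letters of $A(u)$ that lie outside $\Pi$. Lemma 2 applies with level $1$ on $\Pi$ and level $0$ elsewhere. Now $\Pi$ is hereditary, and every infinite path still meets it. Restrict to $\Pi$, using (F2).

All edges between original cyclic vertices have survived, and the monoid has not changed. So the resulting system is reduced. ∎

Let $A_0$ be a reduced system on $V_0$. For every prime word $c\in\mathbb NV_0$, adjoin two countably infinite families of sources $y$ with $A(y)=c$. Let $Y$ be the union of the first families and $\widehat Y$ the union of the second. We call the resulting system $A$ on
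$$V=V_0\sqcup Y\sqcup\widehat Y$$
**padded**. It is reduced, it is stably equivalent to $A_0$, and $M_A=M_{A_0}$. Preorder $V$ by $\preceq$.

The next lemma is where infinite components are essential.

**Lemma 8.** *For a padded system $A$ there are, for all types $\tau$ and all $k\ge0$,*

- *distinct vertices $w_{\tau,k}\in V_0$ of type $\tau$,*
- *vertices $u_{\tau,k}\in V_{\le\tau}$, with each element of $V_{\le\tau}$ occurring for infinitely many $k$, and*
- *prime words $c_{\tau,k}\in\mathbb NV_0$ with $c_{\tau,k}\asymp w_{\tau,k}$,*

*with the following property. For any choice of $y_{\tau,k}\in Y$ with $A(y_{\tau,k})=c_{\tau,k}$, the system $B$ defined by*
$$B(w_{\tau,k})=w_{\tau,k+1}+u_{\tau,k}+y_{\tau,k},$$
*and by $B=A$ at all other vertices, satisfies $B\approx A$.*

*Proof.* Each type $\tau$ contains the vertices of an infinite strongly connected subgraph $\Gamma_\tau$ of $A_0$. By König's lemma, $\Gamma_\tau$ contains a ray, meaning an infinite path with distinct vertices. Let $o_\tau$ be its initial vertex.

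Choose any $u_{\tau,k}$ as in the statement. Put $\bar u=u$ for $u\in V_0$, and $\bar u=A(u)$ otherwise. By (F4), $o_\tau+\bar u_{\tau,k}\preceq o_\tau$ in $A_0$. So there are a finite set $L_{\tau,k}\subseteq V_0$ and a word $e_{\tau,k}\in\mathbb NV_0$ with
$$o_\tau\equiv_{L_{\tau,k}}o_\tau+\bar u_{\tau,k}+e_{\tau,k}.\tag{$*$}$$

List the pairs $(\tau,k)$ in one sequence, with $(\tau,k)$ before $(\tau,k+1)$. At the turn of $(\tau,k)$, choose $w_{\tau,k}$ on the ray in $\Gamma_\tau$, beyond $o_\tau$ and beyond all earlier choices on that ray. Choose it outside $L_{\tau,k}$, and outside the sets $L$ and paths $P$ belonging to earlier turns. Only finitely many vertices are excluded. Then choose a shortest path $P_{\tau,k}$ in $\Gamma_\tau$ from $w_{\tau,k}$ to $o_\tau$.

When all choices are made, let $Q_{\tau,k}$ be the segment of the ray from $w_{\tau,k}$ to $w_{\tau,k+1}$. Give the $w_{\tau,k}$ levels $1,2,\dots$ in the order of their turns, and give all other vertices level $0$. By construction, the elements of $L_{\tau,k}$ and the interior vertices of $P_{\tau,k}$ and $Q_{\tau,k}$ have smaller level than $w_{\tau,k}$.

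The path $P_{\tau,k}$ misses $w_{\tau,k+1}$, and $Q_{\tau,k}$ misses $o_\tau$. So neither is an initial segment of the other. Expanding along both paths therefore turns $A(w_{\tau,k})$ into $w_{\tau,k+1}+o_\tau$ plus a word in $V_0$. Applying $(*)$ gives
$$A(w_{\tau,k})\equiv w_{\tau,k+1}+\bar u_{\tau,k}+c_{\tau,k},$$
where $c_{\tau,k}\in\mathbb NV_0$ has $o_\tau$ as a letter. Only relations of smaller level have been used. Since $o_\tau\preceq c_{\tau,k}\preceq w_{\tau,k}\asymp o_\tau$, the word $c_{\tau,k}$ is prime.

Finally, $\bar u_{\tau,k}\equiv u_{\tau,k}$ and $c_{\tau,k}\equiv y_{\tau,k}$ by relations of level $0$. Lemma 2 gives $B\approx A$. ∎

## 6. Proof of Theorem B

The statement is unaffected by replacing the graphs with stably equivalent ones. By Lemma 7 we may assume that they are padded systems: $A$ on $V=V_0\sqcup Y\sqcup\widehat Y$, and $A'$ on $V'=V_0'\sqcup Y'\sqcup\widehat Y'$.

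**Step 1: matching the vertices.** By (F1), $\Phi$ induces an isomorphism $\theta:M_A\to M_{A'}$. Every vertex is prime. Every prime element of $M_A$ is represented by countably infinitely many vertices in each of $V_0\cup Y$ and $\widehat Y$. The same holds for $A'$. So there is a bijection $\beta:V\to V'$ with
$$[\beta v]=\theta[v],\qquad\beta(V_0\cup Y)=\widehat Y',\qquad\beta(\widehat Y)=V_0'\cup Y'.$$
Identify $V'$ with $V$ through $\beta$. The two systems then define the same preorder, and $V=V_0\sqcup Y\sqcup V_0'\sqcup Y'$. It suffices to prove $A\approx A'$, since the resulting groupoid isomorphism induces $\theta$.

Choose partial isometries $x_v\in C^*(A')\otimes\mathcal K$ with $x_v^*x_v=\Phi(p_v\otimes e_{00})$ and $x_vx_v^*=p_v\otimes e_{00}$. The formula
$$a\mapsto x_u\Phi(a\otimes e_{00})x_v^*\qquad(a\in p_uC^*(A)p_v)$$
gives compatible \*-isomorphisms between the corners determined by finite sets of vertices. They extend to an isomorphism $C^*(A)\to C^*(A')$ sending $p_v$ to $p_v$ for every $v$.

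**Step 2: two independent combs.** Apply Lemma 8 to both systems, using primes for the data of $A'$. Put $t_\tau=w_{\tau,0}$ and $t'_\tau=w'_{\tau,0}$. For each pair $(\tau,k)$ we choose five sources. Each choice determines a vertex $s$ and a vector $f(s)$, according to this table.

| source chosen | requirement | $s$ | $f(s)$ |
|---|---|---|---|
| $y_{\tau,k}\in Y$ | $A(y_{\tau,k})=c_{\tau,k}$ | $w_{\tau,k}$ | $w_{\tau,k+1}-w_{\tau,k}+u_{\tau,k}+y_{\tau,k}$ |
| $j_{\tau,k}\in Y$ | $A(j_{\tau,k})=t_\tau$ | $j_{\tau,k}$ | $t_\tau-j_{\tau,k}$ |
| $i_{\tau,k}\in Y$ | $A(i_{\tau,k})=t_\tau$ | $i_{\tau,k}$ | $t_\tau-i_{\tau,k}$ |
| $y'_{\tau,k}\in Y'$ | $A'(y'_{\tau,k})=c'_{\tau,k}$ | $w'_{\tau,k}$ | $w'_{\tau,k+1}-w'_{\tau,k}+u'_{\tau,k}+y'_{\tau,k}$ |
| $j'_{\tau,k}\in Y'$ | $A'(j'_{\tau,k})=t'_\tau$ | $j'_{\tau,k}$ | $t'_\tau-j'_{\tau,k}$ |

Make all the choices in one sequence. Let $z_n$ be the source chosen at step $n$, and let $s_n$ be the corresponding vertex $s$. There are infinitely many candidates for $z_n$. Choose it outside the supports of the earlier vectors $f(s_m)$, and different from the other vertices in the formula for $f(s_n)$. Then:

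- $z_n$ has the same type as $s_n$;
- $z_n$ has coefficient $\varepsilon_n=\pm1$ in $f(s_n)$;
- $z_n$ has coefficient $0$ in $f(s_m)$ for $m<n$.

In particular the $z_n$ are distinct, and so are the $s_n$.

Let $B\approx A$ and $B'\approx A'$ be the systems given by Lemma 8. They are filtered. Let $W,J,X,W',J'$ be the sets of vertices named $w,j,i,w',j'$ respectively, and put
$$S=W\cup J,\qquad S'=W'\cup J',\qquad\Omega=S\sqcup S'\sqcup X.$$
The pair $(W,J)$ is a comb for $B$. Indeed, (C1) and (C2) hold by construction. By (C1) each $t_\tau$ is cyclic in $B$, so Lemma 1 gives (C3). Likewise $(W',J')$ is a comb for $B'$.

The table defines a filtered map $f:\mathbb Z\Omega\to\mathbb ZV$. It equals $\partial_B$ on $S\cup X$ and $\partial_{B'}$ on $S'$. Define a filtered map $\rho:\mathbb ZV\to\mathbb Z\Omega$ by $\rho z_n=\varepsilon_ns_n$, and by $\rho v=0$ for all other vertices. Then $\rho f(s_n)-s_n$ is a combination of the $s_m$ with $m<n$. Hence $\rho f$ is a filtered automorphism.

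**Step 3: an interpolating automorphism.** By Step 1, Lemma 3 applies to $B$ and $B'$. The sets $V_{\le\tau}$ are hereditary for both systems. So there is a filtered automorphism $U$ with $\partial_{B'}=\partial_BU$.

Define $g:\mathbb Z\Omega\to\mathbb ZV$ by $gs=s$ for $s\in S\cup X$, and $gs=Us$ for $s\in S'$. Then $\partial_Bg=f$, so $g$ has the filtered left inverse $\lambda=(\rho f)^{-1}\rho\,\partial_B$.

Put $Q=\ker\lambda$, filtered by the subgroups $Q\cap\mathbb ZV_{\le\tau}$. The map
$$\mathbb Z\Omega\oplus Q\to\mathbb ZV,\qquad(a,q)\mapsto ga+q,$$
is an isomorphism of filtered groups, with inverse $(\lambda,1-g\lambda)$.

Each of $V$, $X$ and $V\setminus(S\cup S')$ has countably infinitely many vertices of every type. Their free abelian groups are therefore isomorphic as filtered groups. For the same reason, $\mathbb ZV$ is isomorphic to the countable direct sum $(\mathbb ZV)^{(\mathbb N)}$. Thus
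$$\mathbb ZX\oplus Q\ \cong\ (\mathbb Z\Omega\oplus Q)^{(\mathbb N)}\oplus Q\ \cong\ (\mathbb Z\Omega\oplus Q)^{(\mathbb N)}\ \cong\ \mathbb Z\bigl(V\setminus(S\cup S')\bigr).$$
It follows that the restriction of $g$ to $\mathbb Z(S\cup S')$ extends to a filtered automorphism $T$ of $\mathbb ZV$. This automorphism is the identity on $S$ and equals $U$ on $S'$.

**Step 4: an interpolating system.** Let $B''$ agree with $B$ on $S$ and with $B'$ on $S'$. For $v\notin S\cup S'$, use Lemma 4(a) for $B$ to choose a word $B''(v)\in\mathbb NV_{\le v}$ with letter $t(v)$ such that
$$B''(v)=v+\partial_B(Tv+\xi_v)\qquad\text{for some }\xi_v\in\mathbb ZW_{\le v}.$$
Let $\Sigma$ be the shear that fixes $S\cup S'$ and sends every other $v$ to $v+\xi_v$. Since $T$ fixes $W$,
$$\partial_{B''}=\partial_B\,T\Sigma=\partial_{B'}\,U^{-1}T\Sigma.$$
Here $T\Sigma$ fixes $S$ pointwise, and $U^{-1}T\Sigma$ fixes $S'$ pointwise.

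Both $(W,J)$ and $(W',J')$ are combs for $B''$. Only (C3) needs checking. By (C1), each vertex of $W\cup W'$ has a path to every vertex of its type. Every other vertex has an edge to a vertex of $W\cup W'$ of its own type. So (C3) holds for both combs.

Two applications of Proposition 6 now give
$$A\approx B\approx B''\approx B'\approx A'.\qquad∎$$

## 7. Proof of Theorem A

We use three facts about compact open subsets of the unit space of $\mathcal G_E\times\mathcal R$, for any graph $E$.

- **(T1)** Every projection in $C^*(E)\otimes\mathcal K$ is equivalent to some $1_K$.
- **(T2)** If $1_K\sim1_{K'}$, then some compact open bisection has source $K$ and range $K'$.
- **(T3)** If $q\le1_K$ is a projection, then $K=K_1\sqcup K_2$ with $1_{K_1}\sim q$ and $1_{K_2}\sim1_K-q$.

By (F3) it suffices to check these for systems. There, each compact open set is a finite disjoint union of sets $Z(\mu)\times\{i\}$. A bisection carries such a set onto $Z(r(\mu))\times\{i'\}$, for any $i'$. The partitions $Z(v)=\bigsqcup_{s(e)=v}Z(e)$ implement the defining relations of $M_A$. So (F1) gives (T1) and (T2). For (T3), represent $q$ and $1_K-q$ by disjoint sets and apply (T2) to their union.

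Use $\varphi$ to identify $C^*(E)$ and $C^*(F)$ with one algebra $\mathfrak A$. We construct partitions
$$\partial E=\bigsqcup_nK_n,\qquad\partial F=\bigsqcup_nK_n'$$
into compact open sets, possibly empty, with $1_{K_n}\sim1_{K_n'}$ for all $n$.

Let $K$ and $K'$ be the unions of the sets chosen so far. We maintain the condition that $u1_Ku^*=1_{K'}$ for some unitary $u$ in the unitisation of $\mathfrak A$. Initially both sets are empty.

Let $K_n\subseteq\partial E\setminus K$ be any compact open set. The projection $u1_{K_n}u^*$ lies in
$$\mathfrak B=(1-1_{K'})\mathfrak A(1-1_{K'}).$$
The projections $1_{K''}$, with $K''\subseteq\partial F\setminus K'$ compact open, form an approximate unit for $\mathfrak B$. So a unitary in $1+\mathfrak B$ conjugates $u1_{K_n}u^*$ to a projection $q\le1_{K''}$, for some such $K''$.

By (T3) there is $K_n'\subseteq K''$ with $1_{K_n'}\sim q$ and $1_{K''\setminus K_n'}\sim1_{K''}-q$. Hence a second unitary in $1+\mathfrak B$ conjugates $q$ to $1_{K_n'}$. Both unitaries commute with $1_{K'}$, so the inductive condition persists. Alternating the roles of $E$ and $F$, we can exhaust both σ-compact spaces.

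Apply Theorem B to $\varphi\otimes\mathrm{id}$, obtaining $\psi:\mathcal G_E\times\mathcal R\to\mathcal G_F\times\mathcal R$. By (T2) there are compact open bisections from $\psi(K_n\times\{0\})$ onto $K_n'\times\{0\}$. Their union is an open bisection from $\psi(\partial E\times\{0\})$ onto $\partial F\times\{0\}$. Composing $\psi$ with conjugation by this bisection gives the required isomorphism $h$.

Thus (0)⇒(2). The implication (1)⇒(0) is trivial, and (1)–(4) are equivalent by [BCW, Theorem 5.1]. ∎

## 8. Proofs of the corollaries

### Corollary C

The algebra $C^*(E)$ is simple exactly when every cycle has an exit and every vertex can reach every boundary path [DT]. In particular, orbit equivalence here means isomorphism of groupoids, and it implies (0). So we may assume (0) throughout.

A graph algebra is AF exactly when the graph is acyclic [DT]. If both graphs are acyclic, their groupoids are AF [NO]. They are then isomorphic, because an AF groupoid is determined by its C\*-algebra [Re, §III.1].

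Otherwise each graph has a unique component containing a cycle, say $\Gamma$ and $\Gamma'$. This component is hereditary, every boundary path meets it, and the algebra is purely infinite.

We first show that finiteness of $\Gamma$ is a groupoid invariant. It is equivalent to the following property:

> There is a compact set $\Xi\subseteq\mathcal G_E$ such that every continuous cocycle $\mathcal G_E\to\mathbb Z$ that vanishes on $\Xi$ vanishes on all isotropy.

If $\Gamma$ is finite, take $\Xi=\bigcup_{e\in\Gamma^1}Z(e,r(e))$. This set generates $\mathcal G_\Gamma$, and every isotropy element is conjugate into $\mathcal G_\Gamma$.

If $\Gamma$ is infinite, cover a given compact $\Xi$ by finitely many bisections $Z(\mu,\nu)$. Choose an edge $e$ of $\Gamma$ that occurs in none of these paths. Consider the cocycle whose value on any $Z(\mu,\nu)$ is the number of occurrences of $e$ in $\mu$ minus the number in $\nu$. It vanishes on $\Xi$, but not on the isotropy given by a cycle through $e$.

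If both components are infinite, Theorem A finishes the proof.

Suppose both are finite. Franks [Fr] classified these graphs up to flow equivalence by the cokernel and determinant of $I-A_\Gamma$. By [MM, Corollary 3.8], flow equivalence coincides with stable equivalence in our sense. The cokernels agree by (0). So $E$ and $F$ are stably equivalent if and only if $d(E)=d(F)$. This proves necessity.

For sufficiency, assume $d(E)=d(F)$. In these purely infinite minimal groupoids, a bisection can move any compact open set into any nonempty open set.

If the algebras are non-unital, both unit spaces are non-compact. A back-and-forth construction then gives an open bisection from $\partial E\times\mathbb N$ onto $\partial E\times\{0\}$, and likewise for $F$. Hence
$$\mathcal G_E\cong\mathcal G_E\times\mathcal R\cong\mathcal G_F\times\mathcal R\cong\mathcal G_F.$$

If the algebras are unital, then $\mathcal G_E$ is isomorphic to the restriction of $\mathcal G_\Gamma$ to a nonempty clopen set of class $[1]\in K_0$, and likewise for $F$. By [Ma, Theorem 6.2], two such restrictions are isomorphic when the determinants agree and some isomorphism of the $K_0$-groups matches the two classes. ∎

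### Corollary D

Suppose $C^*(E)\cong\mathcal O_\infty$, so that $K_0=\mathbb Z$ and $K_1=0$. If the component $\Gamma$ were finite, these groups would have equal rank. So $E$ has infinite type, and Theorem A gives part 1.

By the Kirchberg–Phillips theorem [Ph], some automorphism of $\mathcal O_\infty\otimes\mathcal K$ induces $-1$ on $K_0$. Theorem B gives part 2.

For part 3, consider graphs $E$ with finitely many vertices, exactly one of which is singular. The three moves, defined in [ER1] and [AER2, §2], preserve the number of singular vertices. Let $N_E$ be the $E^0\times E^0$ matrix with the following rows:

- at a regular vertex $u$, the vector $u-\sum_{s(e)=u}r(e)$;
- at the singular vertex, the vector $(1,\dots,1)$.

We show that each move preserves $\det N_E$.

**(R+).** This move bypasses a regular vertex $w$ that has no loop, and retains $w$ as a source with the same outgoing edges. It adds multiples of row $w$ to the other regular rows, so the determinant is unchanged.

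**(I+).** The two graphs have regular vertices $w^1,\dots,w^n$ which, within each graph, emit identically. They differ only in how incoming edges are distributed among the $w^i$. In both matrices, subtracting row $w^1$ from row $w^i$ gives the vector $w^i-w^1$, for $i\ge2$. The remaining rows of the two matrices differ by integer combinations of these vectors. So the determinants agree.

**(O).** Suppose $w$ is out-split into $w^1,\dots,w^n$, numbered so that $w^2,\dots,w^n$ are regular. Identify $w^1$ with $w$ as an index. If $w$ is regular, add rows $w^2,\dots,w^n$ to row $w^1$. Then, in either case, subtract column $w^1$ from columns $w^2,\dots,w^n$. The result is
$$\begin{pmatrix}N_E&0\\ *&I\end{pmatrix},$$
so the determinant is unchanged.

Now let $F$ have two vertices $\omega$ and $v$. Let $\omega$ emit infinitely many edges to each vertex. Let $v$ have three loops and one edge to $\omega$. Then $C^*(F)$ is a unital Kirchberg algebra satisfying the UCT, with $K_1=0$ and
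$$K_0=(\mathbb Z\omega\oplus\mathbb Zv)/\langle\omega+2v\rangle=\mathbb Z[v],\qquad[1]=-[v].$$
The unit generates $K_0$, so $C^*(F)\cong\mathcal O_\infty$ by [Ph]. By Theorem A there is a diagonal-preserving isomorphism $C^*(F)\cong C^*(E_\infty)$. However,
$$\det N_{E_\infty}=1,\qquad\det N_F=\det\begin{pmatrix}1&1\\-1&-2\end{pmatrix}=-1.$$
So no finite sequence of the three moves and their inverses connects $E_\infty$ to $F$. ∎
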